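# A Short Proof that Languages of Higher-Dimensional Automata are Subsumption-Closed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Fahrenberg, Johansen, Struth and Ziemiański that the language of a higher-dimensional automaton (HDA) is a subsumption-closed set of interval ipomsets, represented by maps from track objects. The main step is one formula: every cell of a track object is a face of some cell along the track, and the positions where this happens form an interval. No pushouts, decompositions of ipomsets or rewriting of tracks are needed. We also show briefly that tracks and directed paths define the same language, and recover closure under union and parallel composition.

## 1. Introduction

Higher-dimensional automata, due to Pratt [9] and van Glabbeek [7], describe concurrent systems by cubes: an $n$-dimensional cell is a situation in which $n$ events are running. An execution is a *track*, a sequence of cells in which each step starts or terminates some events. Its observable content is an *ipomset*, a labeled partial order with interfaces.

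Fahrenberg, Johansen, Struth and Ziemiański [2] defined the language of an HDA as the set of ipomsets of its accepting tracks. They proved that it consists of interval orders and is closed under *subsumption*, that is, under adding precedence. Their tool is an HDA $\square^P$, the *track object* of $P$: an interval ipomset $P$ is accepted by $X$ exactly when $\square^P$ maps to $X$. Closure under subsumption then follows by restricting maps. We keep this last step and give a new proof of the representation, which is where the work lies.

The proof in [2] decomposes interval ipomsets into gluings of discrete ones and shows that gluings correspond to pushouts of track objects. It then runs one induction for each direction. Track objects reappear in [3], which drops the assumption of event consistency. Struth and Ziemiański [10] extend the correspondence to many variants of HDAs by a theory of directed pushouts and cocompletions. Another route to subsumption closure comes from Amrane *et al.* [1]. They show that every subsumption is a chain of transpositions of neighboring steps, the analogues of van Glabbeek's adjacency moves [7].

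We instead write down the map $\square^P\to X$ directly. The underlying fact is Helly's theorem on the line, familiar from the theory of interval graphs [6]: finitely many pairwise intersecting intervals have a common point. We have not seen it used for this purpose. Lemma 6 is a version of Fishburn's representation theorem [5]. The sequences of carriers and the paths through centers in Section 6 come from Fajstrup [4] and [2]. The notions of [2] are recalled below, but none of its lemmas is assumed.

Section 2 states the theorem and explains the idea. Sections 3 and 4 introduce HDAs and ipomsets, Section 5 contains the main argument, and Section 6 treats directed paths. Section 7 derives the results on languages.

## 2. Overview

We prove the following, with $L(X)$ the language of $X$.

**Main Theorem** ([2]). *Let $X$ be an HDA.*

- **(a)** *An ipomset $P$ belongs to $L(X)$ iff $P$ is interval and there is an HDA map $\square^P\to X$.*
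- **(b)** *$L(X)$ consists of interval ipomsets and contains every interval ipomset subsumed by one of its members.*
- **(c)** *If $X$ is event consistent, then $L(X)$ is also the set of labels of accepting directed paths in its geometric realization.*

In [2] all HDAs are event consistent. We need this only in (c), where it enters the definition of the label of a path.

Let $P$ have events $a,c,d$, with $c<d$ as the only precedence. Record for each event whether it is unstarted ($0$), active ($\star$) or terminated ($1$). A track $(x_0,\dots,x_4)$ with label $P$ may pass through the states

$$z_0=000,\quad z_1={\star}{\star}0,\quad z_2={\star}10,\quad z_3={\star}1{\star},\quad z_4=111 .$$

The cells of $\square^P$ are all the states that respect $c<d$. One of them is $110$, which the track does not visit. It is, however, a face of $z_1$, $z_2$ and $z_3$. The corresponding faces of $x_1$, $x_2$ and $x_3$ coincide, because $x_2$ is a face of both its neighbors. So $110$ determines a cell of $X$. Doing this for every state gives the map $\square^P\to X$.

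In summary, the simplifications are as follows:

- Lemma 10 and Proposition 13 prove both directions of (a) at once. The only induction left, in Lemma 8, unfolds the recursive definition of labels.
- Lemmas 15 and 16 prove (c). They replace the normal form for directed paths in [2], the acyclicity proof for their event order, and the lemmas on reparametrization, concatenation and functoriality of labels.

The results of [2] on bisimilarity are a separate matter, argued there by lifting tracks, and we do not revisit them.

## 3. Precubical Sets and Higher-Dimensional Automata

Fix an alphabet $\Sigma$.

**Definition 1.** A *labeled precubical set* $X$ consists of sets $X_n$ of $n$-cells, face maps $\delta_i^\nu:X_n\to X_{n-1}$ for $1\le i\le n$ and $\nu\in\{0,1\}$, and a word $\lambda(x)\in\Sigma^n$ for each $x\in X_n$. We require that $\delta_i^\nu\delta_j^\mu=\delta_{j-1}^\mu\delta_i^\nu$ for $i<j$, and that $\delta_i^\nu$ delete the $i$-th letter of $\lambda(x)$. *Maps* commute with face maps and preserve $\lambda$. An *HDA* has in addition sets $I$ and $F$ of *initial* and *accepting* cells, which *HDA maps* must preserve.

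Thus an $n$-cell has a list of $n$ labeled *coordinates*. The map $\delta_i^\nu$ sets the $i$-th of them to $\nu$ and retains the others. The identities say that the order in which coordinates are set does not matter. We write $\delta_A^\nu x$ for the result of setting all coordinates in $A$ to $\nu$.

**Definition 2.** A *state* on a finite set $E$ is a function $z:E\to\{0,\star,1\}$. Its *active set* is $\operatorname{act}(z)=z^{-1}(\star)$. A state $w$ is a *face* of $z$, written $w\subseteq z$, if it agrees with $z$ outside $\operatorname{act}(z)$.

Suppose that the coordinates of a cell $x$ are named bijectively by $\operatorname{act}(z)$, and let $w\subseteq z$. Let $x[w]$ be the face of $x$ obtained by setting each coordinate $p$ with $w(p)\neq\star$ to $w(p)$. Its coordinates are named by $\operatorname{act}(w)$, and

$$x[z]=x,\qquad x[w][v]=x[v]\quad\text{for } v\subseteq w\subseteq z. \tag{1}$$

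## 4. Pomsets with Interfaces

### 4.1 Ipomsets

**Definition 3.** An *ipomset* is a finite set $P$ of $\Sigma$-labeled *events* with

- two strict partial orders, *precedence* $<$ and *event order* $\dashrightarrow$, such that any two distinct events are related by at least one of them;
- a set $S_P$ of $<$-minimal *sources* and a set $T_P$ of $<$-maximal *targets*.

It is *interval* if $p<q$ and $p'<q'$ imply $p<q'$ or $p'<q$. We call distinct $<$-incomparable events *concurrent*.

$P$ *subsumes* $Q$, written $Q\sqsubseteq P$, if their events can be identified so that labels, sources and targets agree, $p<_Pq$ implies $p<_Qq$, and the event orders agree on pairs concurrent in $Q$. If the precedence orders also agree, then $P$ and $Q$ are *isomorphic*. Sets of ipomsets are taken up to isomorphism.

**Definition 4.** Let $T_P$ and $S_Q$ be isomorphic as labeled sets under the event order, and identify them, so that $P\cap Q=T_P=S_Q$. The *gluing* $P*Q$ has events $P\cup Q$, sources $S_P$, targets $T_Q$ and precedence

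$$ {<_P}\;\cup\;{<_Q}\;\cup\;(P\setminus T_P)\times(Q\setminus S_Q).$$

Its event order is generated by those of $P$ and $Q$.

This event order has no cycle. A cycle would have to change sides between $P$ and $Q$, and cutting it at those points would give a cycle in the linear order on $P\cap Q$.

### 4.2 Interval Orders

**Definition 5.** A *schedule* on a finite set $E$ is a sequence of states $z_0,\dots,z_m$ in which every element is active at least once and every step is of one of two kinds:

- an *up-step* changes some $0$'s to $\star$, so that $z_j\subseteq z_{j+1}$;
- a *down-step* changes some $\star$'s to $1$, so that $z_{j+1}\subseteq z_j$.

A step may change nothing. Each $p\in E$ is then active on an interval $[b(p),e(p)]$ of indices, with value $0$ before and $1$ after it. A *schedule of* an ipomset $P$ is a schedule on its events such that $\operatorname{act}(z_0)=S_P$, $\operatorname{act}(z_m)=T_P$, and

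$$p<q\iff e(p)<b(q).$$

**Lemma 6.** *An ipomset has a schedule iff it is interval.*

*Proof.* Given a schedule, let $p<q$ and $p'<q'$. By symmetry we may assume $e(p)\le e(p')$. Then $e(p)<b(q')$, so $p<q'$.

Conversely, let $P$ be interval with $n$ events. The interval condition says that the sets $D(q)=\{p\mid p<q\}$ form a chain under inclusion. Put $d(q)=|D(q)|$ and $h(p)=\min\{d(q)\mid p<q\}$, with $h(p)=n$ if $p$ is maximal. By the chain property, $p<q$ iff $h(p)\le d(q)$. In particular $d(p)<h(p)$. So the odd numbers

$$b(p)=2d(p)+1,\qquad e(p)=2h(p)-1$$

satisfy $1\le b(p)\le e(p)\le 2n-1$, and $p<q$ iff $e(p)<b(q)$.

Now lower $b$ from $1$ to $0$ on sources, and raise $e$ from $2n-1$ to $2n$ on targets. This affects no comparison $e(p)<b(q)$. In the resulting sequence $z_0,\dots,z_{2n}$, events start only in steps from even indices and terminate only in steps from odd ones. Hence it is a schedule of $P$. ∎

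## 5. Tracks and their Labels

### 5.1 Labels of Tracks

Let $X$ be a labeled precubical set.

**Definition 7.** A *track* $\rho=(x_0,\dots,x_m)$ is a sequence of cells in which each step is an *up-step* $x_j=\delta_A^0x_{j+1}$ or a *down-step* $x_{j+1}=\delta_A^1x_j$. The set $A$, possibly empty, is part of the data.

The *label* of a step is the ipomset without precedence on the ordered, labeled coordinates of its larger cell. Its sources are the coordinates of $x_j$ and its targets are those of $x_{j+1}$. The label $\ell(\rho)$ is the gluing of the labels of the steps. For $m=0$ it consists of the coordinates of $x_0$, all of them both sources and targets.

Give distinct names to the coordinates of $x_0$. Let each coordinate that survives a step keep its name, and give a fresh name to each coordinate started by an up-step. Let $U_j$ be the set of names in $x_j$ and $E=\bigcup_jU_j$. Every name occurs on an interval $[b(p),e(p)]$ of indices, so there is a unique schedule on $E$ with $\operatorname{act}(z_j)=U_j$.

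**Lemma 8.** *The ipomset $\ell(\rho)$ has events $E$, labeled as coordinates, with sources $U_0$ and targets $U_m$. Its event order is generated by the coordinate orders on the $U_j$, and $p<q$ iff $e(p)<b(q)$.*

*Proof.* The case $m=0$ is the definition. Otherwise, glue the first step to the label of $(x_1,\dots,x_m)$ and use induction. Only the claim about precedence needs comment.

If the first step is an up-step, gluing adds neither events nor precedence, and no event has $e(p)=0$. If it is a down-step, gluing adds the events of $U_0\setminus U_1$, which are those with $e(p)=0$. It places them before exactly the events outside $U_0$, which are those with $b(q)>0$. ∎

### 5.2 Interval Ipomsets as Tracks

**Definition 9.** The cells of the *track object* $\square^P$ of an ipomset $P$ are the states $w$ on $P$ such that

$$p<q\ \Longrightarrow\ w(p)=1\ \text{ or }\ w(q)=0. \tag{2}$$

The coordinates of $w$ are the events in $\operatorname{act}(w)$. They are pairwise concurrent, and we list them in event order. The map $\delta_i^\nu$ changes the value at the $i$-th of them to $\nu$. The only initial cell is $i_P$, which is $\star$ on $S_P$ and $0$ elsewhere. The only accepting cell is $f_P$, which is $\star$ on $T_P$ and $1$ elsewhere.

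A cell $x\in X$ has *type* $w\in\square^P$ if $\lambda(x)=\lambda(w)$. We then name its coordinates by $\operatorname{act}(w)$, in order. A map $g:\square^P\to X$ is thus a choice of a cell $g(w)$ of type $w$, for each $w$, such that

$$g(v)=g(w)[v]\quad\text{whenever } v\subseteq w. \tag{3}$$

The next lemma is the heart of the proof.

**Lemma 10.** *Let $z_0,\dots,z_m$ be a schedule of $P$ and $w$ any state on $P$. Then $J(w)=\{j\mid w\subseteq z_j\}$ is an interval, and it is non-empty iff $w\in\square^P$.*

*Proof.* The relation $w\subseteq z_j$ says that $w(q)=0$ whenever $j<b(q)$, and that $w(p)=1$ whenever $j>e(p)$. Hence

$$J(w)=\Big[\ \max_{w(q)\ne0}b(q),\ \ \min_{w(p)\ne1}e(p)\ \Big],$$

where $\max\emptyset=0$ and $\min\emptyset=m$. This is empty iff $e(p)<b(q)$ for some $p,q$ with $w(p)\neq1$ and $w(q)\ne0$, that is, iff (2) fails. ∎

In particular every $z_j$ is a cell of $\square^P$. Note that $z_0=i_P$ and $z_m=f_P$.

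**Definition 11.** A *run* in $X$ of a schedule $z_0,\dots,z_m$ of $P$ is a sequence of cells $x_j$ of type $z_j$ such that $x_i=x_j[z_i]$ whenever $|i-j|=1$ and $z_i\subseteq z_j$.

A run is a track, with each set $A$ consisting of the coordinates whose value changes in that step.

**Lemma 12.** *A track has label isomorphic to $P$ iff it is a run of some schedule of $P$.*

*Proof.* By Lemma 8, the names along $\rho$ form a schedule of $\ell(\rho)$, and $\rho$ is a run of it. Isomorphisms preserve the event order on concurrent pairs, so they preserve schedules and their runs.

Conversely, in a run of a schedule of $P$ the sets $\operatorname{act}(z_j)$ can serve as the names $U_j$. By Lemma 8, the label then has the same events, labeling, sources, targets and precedence as $P$. Two concurrent events have overlapping intervals, so they lie in a common $U_j$, on which both event orders are the coordinate order. ∎

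**Proposition 13.** *Let $z_0,\dots,z_m$ be a schedule of $P$. Its runs in $X$ are exactly the sequences $(g(z_0),\dots,g(z_m))$ for maps $g:\square^P\to X$.*

*Proof.* Such a sequence is a run by (3). Conversely, given a run $(x_0,\dots,x_m)$ and $w\in\square^P$, define

$$g(w)=x_j[w]\qquad\text{for any } j\in J(w).$$

By Lemma 10 such a $j$ exists, and it suffices to compare consecutive choices. If $i,j\in J(w)$ are consecutive, say with $z_i\subseteq z_j$, then (1) gives

$$x_i[w]=x_j[z_i][w]=x_j[w].$$

So $g(w)$ is a well-defined cell of type $w$. If $v\subseteq w$ and $j\in J(w)$, then $j\in J(v)$ and $g(v)=x_j[v]=x_j[w][v]=g(w)[v]$. Thus (3) holds. Finally, $g(z_j)=x_j[z_j]=x_j$. ∎

## 6. The Geometric View

This section is needed only for part (c).

The *universal events* of $X$ are the classes of $1$-cells under the equivalence generated by relating opposite edges of each square. A coordinate of a cell determines a universal event: set all other coordinates to $0$ or $1$ and take the class of the resulting edge. Changing one of these choices moves the edge across a square, so the class is well defined. It is preserved on passing to faces.

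Write $\operatorname{ev}(x)$ for the set of universal events of the coordinates of $x$. We assume in this section that $X$ is *event consistent*: distinct coordinates of a cell have distinct universal events. The set $A$ in a step is then determined by the two cells, so tracks are just sequences of cells, as in [2].

The *geometric realization* $|X|$ has a cube $[0,1]^n$ for each $n$-cell, glued along the face maps. The *carrier* of a point $[y,(t_1,\dots,t_n)]$ is the face of $y$ obtained by setting coordinate $i$ to $t_i$ whenever $t_i\in\{0,1\}$.

A *d-path* is a map $\alpha:[0,1]\to|X|$ whose domain is a finite union of closed intervals, on each of which $\alpha(t)=[y,\beta(t)]$ for a cell $y$ and a continuous, coordinatewise non-decreasing $\beta$. These are the directed paths of the quotient structure [8] used in [2]. Let $c_\alpha(t)$ denote the carrier of $\alpha(t)$.

**Definition 14.** The events of the *label* $\ell(\alpha)$ are the pairs $(a,C)$ of a universal event $a$ and a connected component $C$ of $\{t\mid a\in\operatorname{ev}(c_\alpha(t))\}$.

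- The pair $(a,C)$ has the label of $a$. It is a source if $0\in C$ and a target if $1\in C$.
- $(a,C)<(a',C')$ if $C$ lies entirely before $C'$.
- The event order is generated by $(a,C)\dashrightarrow(a',C')$ whenever $a$ comes before $a'$ in $c_\alpha(t)$ for some $t\in C\cap C'$.

That this is an interval ipomset will follow from the next two lemmas. We say that $\alpha$ *follows* a track $(x_0,\dots,x_m)$ if $c_\alpha(t)=x_{\kappa(t)}$ for some non-decreasing surjection $\kappa:[0,1]\to\{0,\dots,m\}$. In that case $c_\alpha(0)=x_0$ and $c_\alpha(1)=x_m$.

**Lemma 15.** *If $\alpha$ follows $\rho$, then $\ell(\alpha)\cong\ell(\rho)$.*

*Proof.* Apply event consistency to the larger cell of a step. It shows that coordinates of $x_j$ and $x_{j+1}$ have the same name iff they have the same universal event. So the names correspond bijectively to the pairs $(a,K)$, where $K=[b(p),e(p)]$ is a maximal interval of indices $j$ with $a\in\operatorname{ev}(x_j)$.

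Since $\kappa$ is non-decreasing and onto, $(a,K)\mapsto(a,\kappa^{-1}(K))$ is a bijection onto the events of $\ell(\alpha)$. For the same reason it preserves and reflects whether one interval lies before another, and whether an interval contains the first or last point. The event orders are generated by the same cells. Now apply Lemma 8. ∎

**Lemma 16.** *Every d-path follows a track, and every track is followed by a d-path.*

*Proof.* On a piece $\alpha(t)=[y,\beta(t)]$, give each coordinate the status $0$, $\star$ or $1$ according as its value is $0$, strictly between $0$ and $1$, or $1$. The statuses determine the carrier, and each changes at most twice. So there are $0=s_0<\dots<s_r=1$ such that each $[s_{k-1},s_k]$ lies in one piece and all statuses are constant on its interior.

By continuity, a status $0$ or $1$ on the interior persists at both ends. By monotonicity, a status $\star$ on the interior cannot be $1$ at the left end or $0$ at the right end. Hence the carriers at $s_0$, on $(s_0,s_1)$, at $s_1,\dots,$ at $s_r$ form a track of alternating up-steps and down-steps, and $\alpha$ follows it.

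Conversely, given a track, join the center of $x_j$ to that of $x_{j+1}$ by a straight segment in the larger of the two cubes. The coordinates in $A$ move from $0$ to $\frac12$ in an up-step and from $\frac12$ to $1$ in a down-step, while the others stay at $\frac12$. The carrier is the larger cell, except at the center of the smaller one. So the concatenation of these segments follows the track. For $m=0$ take a constant path. ∎

## 7. Languages of Higher-Dimensional Automata

### 7.1 Languages

**Definition 17.** A track in an HDA $X$ is *accepting* if it starts in $I$ and ends in $F$. A d-path $\alpha$ is *accepting* if $c_\alpha(0)\in I$ and $c_\alpha(1)\in F$. The *language* $L(X)$ is the set of labels of accepting tracks.

**Theorem 18** (part (a)). *$P\in L(X)$ iff $P$ is interval and there is an HDA map $\square^P\to X$.*

*Proof.* By Lemma 12, $P\in L(X)$ iff some schedule of $P$ has an accepting run. By Lemma 6, $P$ has a schedule iff it is interval. By Proposition 13, any given schedule has an accepting run iff some map $g:\square^P\to X$ satisfies $g(i_P)\in I$ and $g(f_P)\in F$. ∎

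**Theorem 19** (part (c)). *If $X$ is event consistent, then $L(X)$ is the set of labels of accepting d-paths.*

*Proof.* Combine Lemmas 15 and 16. ∎

### 7.2 Languages are Subsumption-Closed

Let $Q\sqsubseteq P$ be any ipomsets, with their events identified. Condition (2) for $Q$ implies condition (2) for $P$. The two event orders agree on the active set of each cell of $\square^Q$, and $i_Q=i_P$, $f_Q=f_P$. So we have an inclusion of HDAs

$$\square^Q\subseteq\square^P. \tag{4}$$

**Theorem 20** (part (b)). *$L(X)$ consists of interval ipomsets. If $P\in L(X)$ and $Q\sqsubseteq P$ is interval, then $Q\in L(X)$.*

*Proof.* By Theorem 18, $P$ is interval and there is an HDA map $\square^P\to X$. Restrict it to $\square^Q$ by (4), and apply Theorem 18 again. ∎

This completes the proof of the Main Theorem. The other closure results of [2] follow quickly.

**Proposition 21.** *For every ipomset $P$, $L(\square^P)$ is the set of interval ipomsets $Q\sqsubseteq P$.*

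*Proof.* Every such $Q$ is accepted, by (4) and Theorem 18. Conversely, an accepting track $(z_0,\dots,z_m)$ in $\square^P$ is a schedule on the set $P$, since no event can get from its value in $i_P$ to its value in $f_P$ without being active. Use the sets $\operatorname{act}(z_j)$ as names.

By Lemma 8, the label $Q$ of this track has the events, labeling, sources and targets of $P$. Events concurrent in $Q$ are active in a common $z_j$, so they are ordered as in $P$. If $p<_Pq$, then (2) for $z_{b(q)}$ gives $z_{b(q)}(p)=1$, so $e(p)<b(q)$ and $p<_Qq$. Hence $Q\sqsubseteq P$. ∎

In particular, interval ipomsets with isomorphic track objects subsume each other. They then have equally many precedence pairs, and so are isomorphic.

### 7.3 Languages are Closed under Union

**Theorem 22.** *$L(X\sqcup Y)=L(X)\cup L(Y)$. Every finite subsumption-closed set $\mathcal S$ of interval ipomsets is the language of a finite HDA.*

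*Proof.* A track in a disjoint union stays in one summand. By Proposition 21, the language of $\bigsqcup_{P\in\mathcal S}\square^P$ is therefore $\mathcal S$. ∎

### 7.4 Languages are Closed under Parallel Composition

The *parallel composition* $P\parallel Q$ is the disjoint union of $P$ and $Q$, with $p\dashrightarrow q$ added for all $p\in P$ and $q\in Q$. The cells of the *tensor product* $X\otimes Y$ are the pairs $(x,y)$, with the coordinates of $x$ followed by those of $y$. Face maps act on the relevant component. A pair is initial, or accepting, if both its components are.

**Theorem 23.** *$L(X\otimes Y)$ is the set of interval ipomsets $R$ such that $R\sqsubseteq P\parallel Q$ for some $P\in L(X)$ and $Q\in L(Y)$.*

*Proof.* A state on $P\parallel Q$ satisfies (2) iff its restrictions to $P$ and $Q$ do, so $\square^{P\parallel Q}\cong\square^P\otimes\square^Q$. For $R$, $P$, $Q$ as stated, (4) and Theorem 18 give HDA maps $\square^R\to\square^P\otimes\square^Q\to X\otimes Y$. Hence $R\in L(X\otimes Y)$.

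Conversely, let $R\in L(X\otimes Y)$. By Lemma 12, some schedule of $R$ has an accepting run $(x_j,y_j)_j$. No step moves a coordinate between components. So $R$ splits into the events $P$ naming coordinates of the $x_j$ and the events $Q$ naming those of the $y_j$. Give both the structure induced from $R$.

The schedule restricts to schedules of $P$ and $Q$, with accepting runs $(x_j)_j$ and $(y_j)_j$. Thus $P\in L(X)$ and $Q\in L(Y)$. Every precedence of $P\parallel Q$ holds in $R$. If $p\in P$ and $q\in Q$ are concurrent in $R$, they are coordinates of a common $(x_j,y_j)$, so $p\dashrightarrow_R q$. Hence $R\sqsubseteq P\parallel Q$. ∎

**Remark 24.** These constructions stay within the finite, event consistent HDAs of [2]. Finiteness is clear. For event consistency, it suffices to tag the edges so that opposite edges of a square get equal tags and its two directions get different ones. In $\square^P$, tag an edge by its active event. In $X\sqcup Y$ and $X\otimes Y$, use the disjoint union of the universal events of $X$ and $Y$.
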